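\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Powers of Hamiltonian cycles by sampling]{A short proof for high powers of
Hamiltonian cycles in randomly augmented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antoniuk, Dudek, Reiher, Ruci\'nski, and Schacht proved that, for $\ell\ge r(r+1)$
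and $\alpha>\frac k{k+1}$, an $n$-vertex graph of minimum degree at least $\alpha n$
typically contains the $(k\ell+r)$-th power of a Hamiltonian cycle once
$O(n^{2-2/\ell})$ random edges are added to it. We give a short proof of this theorem.
It rests on a rejection sampling argument, which places the random edges in a prescribed
way on almost all parts of a uniformly random partition into sets of constant size.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$m$-th power} of a graph arises by joining any two vertices whose distance is
at most~$m$. We refer to $m$-th powers of paths and cycles as \emph{$m$-paths} and
\emph{$m$-cycles}, identify an $m$-path with the sequence of its vertices, and write
$C_n^m$ for the $m$-cycle on $n$ vertices.

Extending Dirac's theorem, Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} showed that
for large $n$ minimum degree $\frac k{k+1}n$ forces a copy of $C_n^k$ in an $n$-vertex
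graph. Bohman, Frieze, and Martin~\cite{BFM} began the study of Hamiltonicity in dense
graphs augmented by the binomial random graph $G(n,p)$. In that model Dudek, Reiher,
Ruci\'nski, and Schacht~\cite{DRRS} found that minimum degree $(\frac k{k+1}+\eps)n$ and
$O(n)$ random edges yield $C_n^{k+1}$, and Nenadov and Truji\'c~\cite{NT} raised the power
to $2k+1$. Both results are special cases of the following theorem, which Antoniuk, Dudek,
Reiher, Ruci\'nski, and Schacht obtained independently of~\cite{NT}.

\begin{theorem}[\cite{ADRRS}]\label{thm:main}
Let $k,\ell\ge1$ and $r\ge0$ be integers with $\ell\ge r(r+1)$, and let $m=k\ell+r$.
For every $\alpha>\frac k{k+1}$ there is $C>0$ such that every
$p=p(n)\ge Cn^{-2/\ell}$ satisfies
\[
  \lim_{n\to\infty}\min_G\PP\big(C_n^m\subseteq G\cup G(n,p)\big)=1,
\]
where $G$ ranges over the $n$-vertex graphs with $\delta(G)\ge\alpha n$.
\end{theorem}

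In the notation of~\cite{ADRRS} this reads $d_{k,m}(n)\le n^{-2/\ell}$. The same paper
gives a matching lower bound when $m\ge(k+1)(\ell-1)$.

The proof in~\cite{ADRRS} consists of connecting, reservoir, absorbing, and covering
lemmas, each with its own deterministic and probabilistic part. It uses the regularity and
counting lemmas, supersaturation for graphs and hypergraphs, a Ramsey-type argument, a
connecting lemma from~\cite{DRRS}, and the Alon--Yuster theorem. To our knowledge it has
remained the only proof. The later papers~\cite{ADR1,ADR2} adapt it to other parameters,
and the proof of the case $\ell=2$ in~\cite{NT} also works with a regular partition.

Our aim is to give a much shorter proof. Its main ingredient is the Sampling Lemma in
Section~\ref{sec:random}. Suppose that on every set of $s$ vertices we request a copy of a
fixed sparse graph, placed as we please. The lemma says that $G(n,p)$ can be coupled with
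a \emph{uniformly random} partition into $s$-sets so that the request is met on almost all
parts. This allows us to build the required $m$-paths inside a single random set of
constant size, where it is enough to tile $G$ and to compute an expectation. The paths
obtained in this way are already absorbing, so no absorbing path has to be constructed.
Apart from standard probabilistic inequalities we quote only the Alon--Yuster theorem.
Its proof uses the regularity lemma, but we apply it just once, to graphs of constant
size, and never handle a regular partition.

Several ideas are borrowed. The general plan is the absorbing method of R\"odl,
Ruci\'nski, and Szemer\'edi~\cite{RRS}. From~\cite{ADRRS} we take the splitting of an
$m$-path into a blow-up and braids, the density bound for braids, the notion of a
connectable end, and the way a vertex is absorbed. B\"ottcher, Montgomery, Parczyk, and
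Person~\cite{BMPP} exploited the fact that a subgraph found in $G(n,p)$ is, by symmetry,
in uniformly random position. Applying a minimum degree theorem inside random sets of
constant size is an idea used by Kelly, M\"uyesser, and Pokrovskiy~\cite{KMP} and by Joos,
Lang, and Sanhueza-Matamala~\cite{JLS}. What we add is the rejection step that combines
these last two ideas.

\section{Random graphs}\label{sec:random}

An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$. We always
assume that $n$ is large, and all error terms depend only on $n$ and the constants
involved. A \emph{tuple} is a sequence of distinct vertices. For a graph $B$ on $[s]$ and
an $s$-tuple $x$, let $B(x)$ be the copy of $B$ with edges $x_ix_j$ for $ij\in E(B)$. For
$\rho>0$ we call $B$ \emph{$\rho$-sparse} if $e_F\le\rho(v_F-1)$ for every subgraph $F$
with at least one vertex. Disjoint unions of $\rho$-sparse graphs are $\rho$-sparse.

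We need two concentration inequalities. If $Z$ is a sum of $N$ independent
$[0,1]$-valued random variables, or of $N$ numbers sampled without replacement from a list
of numbers in $[0,1]$, then Hoeffding's inequality~\cite{H} gives
\begin{equation}\label{eq:hoeffding}
  \PP(|Z-\E Z|\ge\lambda)\le2\exp(-2\lambda^2/N).
\end{equation}
If $Z$ is a function of a uniformly random permutation of $n$ elements and no
transposition changes it by more than $2$, then Azuma's inequality (see~\cite{McD}) gives
\begin{equation}\label{eq:azuma}
  \PP(|Z-\E Z|\ge\lambda)\le2\exp(-\lambda^2/(8n)).
\end{equation}
The next fact is a weak form of a theorem of Ruci\'nski (see~\cite[Theorem~4.9]{JLR}).

\begin{fact}\label{fact:packing}
For every $\rho$-sparse graph $B$ on $[s]$ there is $C_0$ such that, for
$p\ge C_0n^{-1/\rho}$, a.a.s.\ $G(n,p)$ contains $\lfloor n/(2s)\rfloor$ vertex-disjoint
copies of $B$.
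\end{fact}

\begin{proof}
We may assume that $B$ has an edge and that $C_0\ge1$. Let $\Phi$ be the minimum of
$n^{v_F}p^{e_F}$ over all $F\subseteq B$ with $e_F>0$. Sparseness gives $\Phi\ge C_0n$.
By Janson's inequality~\cite[Theorem~3.9]{JLR}, a given set of $\lceil n/2\rceil$ vertices
contains no copy of $B$ with probability at most $\exp(-c\Phi)$, where $c=c(B)>0$. For
large $C_0$ this is at most $e^{-n}$. So a.a.s.\ every such set contains a copy, and the
copies can be picked greedily.
\end{proof}

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
For every $\rho$-sparse graph $B$ on $[s]$ and every $\theta\in(0,1)$ there is $C$ such
that the following holds for $p\ge Cn^{-1/\rho}$ and $N=\lfloor\theta n/s\rfloor$.

Let $\bx$ be a random $s$-tuple whose underlying set is uniformly distributed over all
$s$-sets of vertices, and let $\cF$ be a family of at most $n^{\log n}$ functions from the
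$s$-tuples to $[0,1]$. Then a.a.s.\ there are disjoint tuples $x^1,\dots,x^N$, all of them
possible values of~$\bx$, such that $B(x^i)\subseteq G(n,p)$ for every $i$ and
\begin{equation}\label{eq:sample}
  \frac1N\sum_{i=1}^Nf(x^i)\ge\E f(\bx)-n^{-1/4}\qquad\text{for all }f\in\cF.
\end{equation}
\end{lemma}

\begin{proof}
For an $s$-tuple $x$ let $\nu(x)$ be the probability that $\bx=x$, given that $\bx$ and
$x$ have the same underlying set. Thus $\nu$ is a probability distribution on the
orderings of each $s$-set. An \emph{ideal sequence} is obtained by taking a uniformly
random sequence of $N$ disjoint $s$-sets and ordering these sets independently according
to $\nu$.

An ideal sequence satisfies~\eqref{eq:sample} a.a.s. Indeed, by~\eqref{eq:hoeffding} the
sum $\sum_if(x^i)$ is within $n^{2/3}$ of its conditional expectation given the sets. The
sets can be cut from a random permutation of the vertices, so by~\eqref{eq:azuma} this
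conditional expectation is within $n^{2/3}$ of $N\,\E f(\bx)$. Both statements fail with
probability $\exp(-\Omega(n^{1/3}))$, which permits a union bound over $\cF$. It remains
to couple $G(n,p)$ with an ideal sequence so that a.a.s.\ $B(x^i)\subseteq G(n,p)$ for
all~$i$.

Set
\[
  R=\Big\lceil\frac{4\,s!}{1-\theta}\Big\rceil,\qquad
  M=\Big\lfloor\frac{(1-\theta)n}{2s}\Big\rfloor,\qquad
  C=RC_0(1-\theta)^{-1/\rho},
\]
with $C_0$ from Fact~\ref{fact:packing}. Let $\Gamma_1,\Gamma_2,\dots$ be independent
copies of $G(n,p/R)$. We may assume that
$\Gamma_1\cup\dots\cup\Gamma_R\subseteq G(n,p)$. We accept tuples in stages until at least
$N$ have been accepted. At stage $j$ let $U$ be the set of vertices lying in no accepted
tuple, so that $|U|\ge(1-\theta)n$, and do the following.
\begin{enumerate}[label=(\arabic*)]
\item Choose a sequence of $M$ disjoint $s$-tuples in $U$, the \emph{candidates},
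uniformly among those sequences whose members $x$ all satisfy $B(x)\subseteq\Gamma_j$.
If there is no such sequence, say that the stage \emph{fails} and drop this requirement.
\item Accept each candidate $x$ independently with probability $\nu(x)$.
\end{enumerate}

Condition on the earlier stages. The distribution of $\Gamma_j[U]$ is invariant under
permutations of $U$, so the candidates form a uniformly random sequence of $M$ disjoint
$s$-tuples in $U$. Reveal their underlying sets. The orderings of these sets are still
independent and uniform. Hence the candidates are accepted independently, each with
probability $\sum_x\nu(x)/s!=1/s!$, where $x$ runs over the orderings of its set, and an
accepted candidate is ordered according to $\nu$. The point is that the probability $1/s!$
does not depend on the set. Therefore the positions of the accepted candidates are
independent of the sets and of the earlier stages. Given these positions for all stages,
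each accepted tuple is a uniformly random $s$-set disjoint from its accepted predecessors,
ordered according to~$\nu$. So the first $N$ accepted tuples form an ideal sequence.

Finally, $RM/s!\ge(2-o(1))n/s\ge(2-o(1))N$, so by~\eqref{eq:hoeffding} the process a.a.s.\
ends within $R$ stages. By Fact~\ref{fact:packing}, applied to $\Gamma_j[U]$, a.a.s.\ none
of these stages fails. In that case every accepted $x$ satisfies $B(x)\subseteq G(n,p)$.
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

In this section we state two lemmas and derive Theorem~\ref{thm:main} from them. From now
on $k$, $\ell$, $r$, and $m$ are as in the theorem. Put $q=k+1$ and note that
$m\le q\ell$, because $r\le\ell$. We fix $0<\eps<1/q$ and a graph $G$ on an $n$-element
set $V$ with $\delta(G)\ge(1-1/q+\eps)n$, and we write $H=G\cup G(n,p)$. Every vertex has
at most $(1/q-\eps)n$ non-neighbours in $G$, itself included. Hence
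\begin{equation}\label{eq:common}
  \text{any $q$ or fewer vertices have at least $\eps n$ common neighbours in $G$.}
\end{equation}
We shall use the constants
\[
  \xi=\tfrac12\eps^{q\ell^q}\qquad\text{and}\qquad
  \gamma=\frac{(\eps/2)^{2\ell}}{15q\ell}.
\]

The reverse of a sequence $x$ is denoted by $\bar x$. A sequence whose length is divisible
by $\ell$ is cut into \emph{blocks} of $\ell$ consecutive entries. Two entries are
\emph{$j$ blocks apart} if the indices of their blocks differ by $j$. A \emph{round} is a
tuple consisting of $q$ blocks. The \emph{ends} of an $m$-path $P$ with at least $q\ell$
vertices are the rounds formed by the last $q\ell$ entries of $P$ and of $\bar P$.

\begin{dfn}
An ordered clique $(y_1,\dots,y_q)$ of $G$ \emph{extends} a round with blocks
$A_1,\dots,A_q$ if, for every $j$, the vertex $y_j$ is adjacent in $G$ to all of
$A_j\cup\dots\cup A_q$. A round is \emph{connectable} if at least $\xi n^q$ ordered
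cliques extend it.

A tuple $c$ \emph{links} a round $a$ to a round $b$ in some graph if, in the sequence
$a\,c\,\bar b$, each entry of $c$ is adjacent to all other entries within distance $m$
of it.
\end{dfn}

The first lemma, proved in Section~\ref{sec:reservoir}, supplies ready-made links.

\begin{lemma}[Reservoir Lemma]\label{lem:reservoir}
There are $L\ge q\ell$, $\sigma>0$, and $C$ such that, for $p\ge Cn^{-2/\ell}$, a.a.s.\
there is a family $\cR$ of at most $\gamma n/L$ disjoint $L$-tuples with the following
property. For any two connectable rounds $a$ and $b$, at least $\sigma n$ members of $\cR$
link $a$ to $b$ in $H$.
\end{lemma}

The second lemma, proved in Section~\ref{sec:cover}, supplies the paths to be linked.

\begin{lemma}[Covering Lemma]\label{lem:cover}
For every $\sigma>0$ there is $C$ such that, for every fixed $W\subseteq V$ with
$|W|\ge(1-\gamma)n$ and for $p\ge Cn^{-2/\ell}$, a.a.s.\ $H[W]$ contains a family $\cP$ of
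at most $\sigma n$ disjoint $m$-paths with connectable ends such that
\begin{enumerate}[label=\upshape(\roman*)]
\item all but at most $3\gamma n$ vertices of $W$ lie on these paths, and
\item the paths contain pairwise disjoint segments of $2q\ell$ consecutive vertices,
called \emph{slots}, such that for every $v\in V$ at least $4\gamma n$ slots are contained
in $N_G(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\alpha=1-1/q+\eps$. The graph $G(n,p)$ contains the union of two
independent copies of $G(n,p/2)$. Apply Lemma~\ref{lem:reservoir} to the first copy to
obtain $\sigma$ and $\cR$. Let $W$ be the set of vertices not covered by $\cR$, and apply
Lemma~\ref{lem:cover} to the second copy to obtain $\cP$.

Arrange the paths of $\cP$ cyclically and join each to the next by a member of $\cR$ that
links the two relevant ends. We need at most $\sigma n$ links and have at least $\sigma n$
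options for each, so distinct links can be chosen greedily. Since every path and every
link has at least $m$ vertices, the result is an $m$-cycle in $H$.

At most $\gamma n+3\gamma n$ vertices are missing from this cycle. By~(ii) we can greedily
assign distinct slots to them, each vertex $v$ receiving a slot inside $N_G(v)$. Insert
every missing vertex at the midpoint of its slot. The $m\le q\ell$ vertices on either side
of an inserted vertex lie in its slot and are therefore adjacent to it, and no two old
vertices have moved closer together. Thus we obtain a copy of $C_n^m$.
\end{proof}

\section{Preliminaries}

\subsection{The decomposition}
For $s$ divisible by $\ell$, let $B_s$ be the graph on $[s]$ in which $i$ and $j$ are
adjacent if $0<|i-j|\le m$ and they are either $0$ or $q$ blocks apart in the sequence
$(1,\dots,s)$. This is the union of braids used in~\cite{ADRRS}.

\begin{prop}\label{prop:braid}
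Let $s$ be divisible by $\ell$.
\begin{enumerate}[label=\upshape(\roman*)]
\item The graph $B_s$ is $(\ell/2)$-sparse.
\item Let $x$ be an $s$-tuple in which any two entries between $1$ and $k$ blocks apart
are adjacent in $G$. Then $x$ is an $m$-path in $G\cup B_s(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
The $i$-th entry of a block and the $j$-th entry of the block $q$ places later are within
distance $m$ if and only if $i-j\ge\ell-r$. So two such blocks are joined by
$\binom{r+1}2\le\ell/2$ edges. Suppose that $F\subseteq B_s$ meets $h$ blocks, in
$v_1,\dots,v_h\in[\ell]$ vertices. At most $h-1$ pairs of these blocks are $q$ apart,
whence
\[
  e_F\le\sum_{i=1}^h\binom{v_i}2+(h-1)\frac\ell2
     \le\frac\ell2\Big(\sum_{i=1}^h(v_i-1)+h-1\Big)=\frac\ell2(v_F-1).
\]
Part~(ii) holds because entries within distance $m\le q\ell$ are at most $q=k+1$ blocks
apart.
\end{proof}

\subsection{Blow-ups in dense graphs}
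We quote the theorem of Alon and Yuster.

\begin{theorem}[\cite{AY}]\label{thm:AY}
Let $F$ be a graph and $\eta>0$. If $s$ is a sufficiently large multiple of~$v_F$, then
every $s$-vertex graph with minimum degree at least $(1-1/\chi(F)+\eta)s$ contains
$s/v_F$ vertex-disjoint copies of $F$.
\end{theorem}

We also use the following well-known consequence of convexity.

\begin{fact}\label{fact:box}
Let $\cA$ have density at least $d$ in a product $\Omega_1\times\dots\times\Omega_g$ of
finite sets. For each $i$ draw $t_i\ge1$ elements of $\Omega_i$, all draws being uniform
and independent. Then, with probability at least $d^{\,t_1\cdots t_g}$, every
\emph{transversal}, that is, every sequence consisting of one drawn element from each
$\Omega_i$, belongs to $\cA$.
\end{fact}

\begin{proof}
This is clear if all $t_i$ equal $1$. Now raise the numbers of draws one coordinate at a
time. Let $\pi$ be the conditional probability of success with a single draw from
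$\Omega_i$, given the draws from the other sets. With $t_i$ draws it becomes $\pi^{t_i}$,
and $\E(\pi^{t_i})\ge(\E\pi)^{t_i}$ by Jensen's inequality.
\end{proof}

\subsection{Connectable rounds}
Connectable rounds can be found in any sets of large constant size.

\begin{prop}\label{prop:ends}
If $X_1,\dots,X_q\subseteq V$ are disjoint sets of size at least $q\ell^2/\xi$, then there
is a connectable round whose $j$-th block lies in $X_j$ for every $j$.
\end{prop}

\begin{proof}
Let $\cA\subseteq X_1\times\dots\times X_q\times V^q$ consist of all
$(x_1,\dots,x_q,y_1,\dots,y_q)$ in which every $y_j$ is adjacent in $G$ to
$x_j,\dots,x_q,y_1,\dots,y_{j-1}$. By~\eqref{eq:common}, its density is at least $\eps^q$.
Draw $\ell$ elements from each $X_j$, forming the blocks of a sequence $a$, and draw one
$y\in V^q$. By Fact~\ref{fact:box}, all transversals lie in $\cA$ with probability at
least $\eps^{q\ell^q}=2\xi$. The probability that $a$ has a repeated entry is at most
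$q\ell^2/\min_j|X_j|\le\xi$. So, with probability at least $\xi$, the sequence $a$ is a
round and $y$ is a clique extending it. By averaging, some value of $a$ is connectable.
\end{proof}

\section{Connecting and Reservoir}\label{sec:reservoir}

The Reservoir Lemma follows by sampling from the next, deterministic, statement.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
There are a multiple $L$ of $q\ell$ and $\beta>0$ such that, for any two connectable
rounds $a$ and $b$, at least $\beta n^L$ of the $L$-tuples $c$ link $a$ to $b$ in
$G\cup B_L(c)$.
\end{lemma}

\begin{proof}
Let $y$ and $z$ be ordered cliques such that $y$ extends $a$ and $\bar z$ extends $b$. We
turn $y$ into $z$ by changing one entry at a time. For $i=1,\dots,q$ do the following.
First, for $j=i+1,\dots,q$ in turn, replace the $j$-th entry by a common neighbour
$u_{ij}$ of $z_i$ and the other $q-1$ current entries. Then replace the $i$-th entry by
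$z_i$. At that moment the other entries are $z_1,\dots,z_{i-1}$ and the $u_{ij}$ with
$j>i$, all of which are adjacent to $z_i$. So we obtain ordered cliques
$y=Q_0,Q_1,\dots,Q_h=z$ of $G$, where $h=\binom{q+1}2$. Since $Q_{i-1}$ and $Q_i$ differ
in at most one position, any $q$ consecutive entries of the concatenation
$w=Q_0Q_1\cdots Q_h$ are the entries of some $Q_i$ and hence form a clique.

Regard the $y_j$, $z_j$, and $u_{ij}$ as $g=2q+\binom q2$ variables and $w$ as a fixed word
in these variables. Each variable occurs in $w$, and its positions are congruent modulo
$q$. Let $\cA\subseteq V^g$ be the set of assignments that can arise in the above
procedure. There are at least $\xi^2n^{2q}$ choices for $(y,z)$, and
by~\eqref{eq:common} there are at least $\eps n$ choices for each $u_{ij}$. So $\cA$ has
density at least $d=\xi^2\eps^{\binom q2}$.

Put $L=(h+1)q\ell$ and $\beta=\frac12d^{L^g}$, and choose $c\in V^L$ uniformly at random.
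View the entries in the $i$-th block of $c$ as draws for the $i$-th letter of $w$. Every
variable receives at most $L$ draws. By Fact~\ref{fact:box}, with probability at least
$2\beta-O(1/n)\ge\beta$ all transversals lie in $\cA$ and the entries of $c$ are distinct.
We check that such a $c$ is as required.

Two entries of $c$ between $1$ and $k$ blocks apart are draws for different variables.
They therefore lie in a common transversal and are adjacent in $G$. By
Proposition~\ref{prop:braid}(ii), $c$ is an $m$-path in $G\cup B_L(c)$. Next, consider an
entry in the $i$-th block of $a$ and an entry in the $j$-th block of $c$. In $a\,c$ they
are $q-i+j$ blocks apart, so they are within distance $m$ only if $j\le i$. In that case
the latter is the $j$-th vertex of a clique extending $a$, so the two are adjacent in $G$.
The same argument applies to $b$ and $\bar c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reservoir}]
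Take $L$ and $\beta$ from Lemma~\ref{lem:connect} and put $\sigma=\beta\gamma/(2L)$. For
each of the at most $n^{2q\ell}$ pairs $(a,b)$ of connectable rounds, let $f_{a,b}(c)=1$
if $c$ links $a$ to $b$ in $G\cup B_L(c)$, and let $f_{a,b}(c)=0$ otherwise. Apply
Lemma~\ref{lem:sampling} to these functions, with $B=B_L$, $\rho=\ell/2$, $\theta=\gamma$,
and $\bx$ a uniformly random $L$-tuple. We obtain $N=\lfloor\gamma n/L\rfloor$ disjoint
tuples, of which at least $(\beta-o(1))N\ge\sigma n$ link any given pair in $H$.
\end{proof}

\section{Covering Lemma}\label{sec:cover}

We describe how to order one random set of constant size, compute two expectations, and
apply the Sampling Lemma.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $t=\lceil\max\{1/\sigma,\,q\ell/\gamma,\,q\ell^2/\xi\}\rceil$ and $T=2\ell(t+1)$, and
let $s$ be a sufficiently large constant multiple of $qT$. As $\gamma\le\eps/2$, every
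$v\in V$ satisfies
\begin{equation}\label{eq:W}
  |W\setminus N_G(v)|\le(1/q-\eps)n\le(1/q-\eps/2)|W|.
\end{equation}

\smallskip\noindent\textbf{The random tuple.}
Call an $s$-set $S\subseteq W$ \emph{dense} if $\delta(G[S])\ge(1-1/q+\eps/4)s$. For every
$s$-set $S\subseteq W$ fix a partition into \emph{tiles}, each consisting of $q$
\emph{classes} $X_1,\dots,X_q$ of size $T$. If $S$ is dense, we do this so that vertices
in different classes of the same tile are adjacent in $G$, which is possible by
Theorem~\ref{thm:AY}. Otherwise the partition is arbitrary.

We order each tile as a sequence of $2t+2$ rounds, the $j$-th block of every round lying
in $X_j$. Apply Proposition~\ref{prop:ends} to $X_1,\dots,X_q$, and then to what remains
of $X_q,\dots,X_1$. This gives two disjoint connectable rounds $a$ and $b$, which we fix.
The ordering begins with $\bar b$ and finishes with $a$. Let $Y_j$ be the set of the
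$2\ell t$ vertices of $X_j$ outside $a$ and $b$. For each $j$ independently, put the
vertices of $Y_j$ into the $j$-th blocks of the $2t$ middle rounds in uniformly random
order. Grouping the middle rounds into consecutive pairs defines the $t$ \emph{slots} of
the tile.

Now choose an $s$-set $S\subseteq W$ uniformly at random, and let $\bx$ be the
concatenation of its ordered tiles. Let $B$ be the disjoint union of copies of $B_{qT}$
placed on consecutive intervals of $[s]$. By Proposition~\ref{prop:braid}, $B$ is
$(\ell/2)$-sparse, and if $S$ is dense, then every tile is an $m$-path in $G\cup B(\bx)$.
Its ends are connectable by construction.

\smallskip\noindent\textbf{Two expectations.}
Let $f(\bx)$ be the indicator of the event that $S$ is dense. Given that $v\in S$, the
other vertices of $S$ are sampled without replacement from $W\setminus\{v\}$.
So~\eqref{eq:W} and~\eqref{eq:hoeffding} show that, for large $s$,
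\begin{equation}\label{eq:dense}
  \E f(\bx)\ge1-s\exp(-\Omega(\eps^2s))\ge1-\gamma.
\end{equation}

For $v\in V$ let $f_v(\bx)$ be the proportion of the slots of $\bx$ that are contained in
$N_G(v)$. Let $K$ be a uniformly random tile of $S$. A uniformly random vertex of $K$ is
uniformly distributed on $W$, so~\eqref{eq:W} and $q\ge2$ give
$\E|K\setminus N_G(v)|\le(1-\eps)T$. Let $\pi(K)$ be the probability that $q$ independent
uniformly random vertices, one from each of the sets $Y_1,\dots,Y_q$ of $K$, all lie in
$N_G(v)$. By the union bound,
\[
  \E\pi(K)\ge1-\frac{\E|K\setminus N_G(v)|}{2\ell t}
  \ge1-(1-\eps)\Big(1+\frac1t\Big)\ge\frac\eps2.
\]
Given $K$, a slot consists of $2\ell$ vertices drawn without replacement from each $Y_j$.
If they were drawn with replacement, they would all lie in $N_G(v)$ with probability
$\pi(K)^{2\ell}$, and a repetition would occur with probability at most
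$q\binom{2\ell}2/(2\ell t)\le\gamma$. Conditioned on there being no repetition, the two
experiments agree. Hence, by Jensen's inequality,
\begin{equation}\label{eq:slots}
  \E f_v(\bx)\ge\E\big(\pi(K)^{2\ell}\big)-\gamma
  \ge(\eps/2)^{2\ell}-\gamma=15q\ell\gamma-\gamma.
\end{equation}

\smallskip\noindent\textbf{Sampling.}
Apply Lemma~\ref{lem:sampling} on the vertex set $W$, with $B$, $\bx$, $\rho=\ell/2$,
$\theta=1-\gamma$, and the functions $f$ and $f_v$ for $v\in V$. A.a.s.\ we obtain
$N=\lfloor(1-\gamma)|W|/s\rfloor$ disjoint tuples as described there. Discard those whose
underlying set is not dense. By~\eqref{eq:dense} they make up a proportion of at most
$\gamma+o(1)$. Let $\cP$ consist of the tiles of the remaining tuples. These are at most
$n/t\le\sigma n$ disjoint $m$-paths in $H[W]$ with connectable ends. They miss at most
$(2\gamma+o(1))n\le3\gamma n$ vertices of $W$, which proves~(i).

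Since $1/t\le\gamma<1/100$, the $N$ tuples together have
\[
  \frac t{t+1}\cdot\frac{Ns}{2q\ell}\ge\frac n{3q\ell}
\]
slots. Let $v\in V$. By~\eqref{eq:slots}, the proportion of these slots that lie in
$N_G(v)$ and were not discarded is at least $15q\ell\gamma-2\gamma-o(1)\ge12q\ell\gamma$.
This leaves at least $4\gamma n$ slots for $v$ and proves~(ii).
\end{proof}

\section{Concluding remarks}

Apart from implying $r\le\ell$, the assumption $\ell\ge r(r+1)$ was used only in
Proposition~\ref{prop:braid}(i). Thus, for any $0\le r\le\ell$, the proof yields $C_n^m$
when $p\ge Cn^{-1/\rho}$, provided that $B_L$ and $B_{qT}$ are $\rho$-sparse. Their
components are braids with at most $\tau=2t+2$ blocks.

Suppose that $\ell\ge2$ and $r\le\ell<r(r+1)$. By~\cite[Proposition~4.3]{ADR1}, such
braids are $\rho$-sparse for
\[
  \rho=\frac{\tau\binom\ell2+(\tau-1)\binom{r+1}2}{\tau\ell-1}=\varphi-\Theta(1/\tau),
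  \qquad\text{where }\ \varphi=\frac1\ell\bigg(\binom\ell2+\binom{r+1}2\bigg).
\]
So $p\ge n^{-1/\varphi-\mu}$ suffices for some $\mu=\mu(\eps)>0$, as shown by Antoniuk,
Dudek, and Ruci\'nski~\cite{ADR1,ADR2}. They note in~\cite{ADR2} that the dependence of
$\mu$ on $\eps$ in their proof is of tower type. In our proof $1/\xi$, $1/\gamma$,
$1/\beta$, and hence $t$ are bounded by polynomials in $1/\eps$, while the size $s$
required by Theorem~\ref{thm:AY} affects only the constant $C$. One may therefore take
$\mu=\eps^{D}$ for a constant $D=D(k,\ell,r)$.

\begin{thebibliography}{99}

\bibitem{AY} N.~Alon and R.~Yuster, \emph{$H$-factors in dense graphs},
J. Combin. Theory Ser. B \textbf{66} (1996), 269--282.

\bibitem{ADRRS} S.~Antoniuk, A.~Dudek, Chr.~Reiher, A.~Ruci\'nski, and M.~Schacht,
\emph{High powers of Hamiltonian cycles in randomly augmented graphs},
J. Graph Theory \textbf{98} (2021), 255--284; arXiv:2002.05816.

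\bibitem{ADR1} S.~Antoniuk, A.~Dudek, and A.~Ruci\'nski, \emph{Powers of Hamiltonian
cycles in randomly augmented Dirac graphs -- the complete collection}, arXiv:2204.10738.

\bibitem{ADR2} S.~Antoniuk, A.~Dudek, and A.~Ruci\'nski, \emph{Powers of Hamiltonian
cycles in randomly augmented P\'osa--Seymour graphs}, arXiv:2512.23886.

\bibitem{BFM} T.~Bohman, A.~Frieze, and R.~Martin, \emph{How many random edges make a
dense graph Hamiltonian?}, Random Structures Algorithms \textbf{22} (2003), 33--42.

\bibitem{BMPP} J.~B\"ottcher, R.~Montgomery, O.~Parczyk, and Y.~Person, \emph{Embedding
spanning bounded degree graphs in randomly perturbed graphs},
Mathematika \textbf{66} (2020), 422--447.

\bibitem{DRRS} A.~Dudek, Chr.~Reiher, A.~Ruci\'nski, and M.~Schacht, \emph{Powers of
Hamiltonian cycles in randomly augmented graphs},
Random Structures Algorithms \textbf{56} (2020), 122--141.

\bibitem{H} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random
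variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random graphs},
Wiley-Interscience, New York, 2000.

\bibitem{JLS} F.~Joos, R.~Lang, and N.~Sanhueza-Matamala, \emph{Robust Hamiltonicity},
arXiv:2312.15262.

\bibitem{KMP} T.~Kelly, A.~M\"uyesser, and A.~Pokrovskiy, \emph{Optimal spread for
spanning subgraphs of Dirac hypergraphs}, arXiv:2308.08535.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy, and E.~Szemer\'edi, \emph{Proof of the
Seymour conjecture for large graphs}, Ann. Comb. \textbf{2} (1998), 43--60.

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in
Combinatorics 1989, London Math. Soc. Lecture Note Ser., vol.~141, Cambridge Univ. Press,
1989, 148--188.

\bibitem{NT} R.~Nenadov and M.~Truji\'c, \emph{Sprinkling a few random edges doubles the
power}, SIAM J. Discrete Math. \textbf{35} (2021), 988--1004; arXiv:1811.09209.

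\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, \emph{A Dirac-type theorem for
3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\end{thebibliography}

\end{document}
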